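\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A proof by duality of the Ray--Knight representation of\\
Feller's branching diffusion with logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 60J55} (Primary) {\tt 60J80, 60H10} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} {\tt Ray-Knight theorem, logistic branching, local time drift, duality, exponential martingale.}}}

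\begin{abstract}
Le, Pardoux and Wakolbinger represented the logistic Feller diffusion as the local time profile of a reflected Brownian motion whose drift depends on its own local time. We give a short proof of their theorem. We test Tanaka's formula against an independent logistic diffusion which runs downwards through the levels, and read off the Laplace functional of the profile from a pathwise identity between two exponential martingales. The same identity shows that the exploration ends in finite time. No particle approximation, change of measure, excursion filtration or upper barrier is needed, and the classical Ray--Knight theorem is not used.
\end{abstract}

\section{Introduction}
Fix $\sigma,\theta,\gamma>0$. A nonnegative solution of
\begin{equation}\label{Z}
dZ_t=(\theta Z_t-\gamma Z_t^2)\,dt+\sigma\sqrt{Z_t}\,dW_t,\qquad Z_0=x>0,
\end{equation}
is called {\em Feller's branching diffusion with logistic growth}. It describes the mass of a branching population whose members compete in pairs; see Lambert \cite{AL}.

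When the drift is absent, the second Ray--Knight theorem realizes $Z$ as the occupation density of a reflected Brownian motion, stopped at an inverse local time at $0$. This Brownian motion explores the family trees of the population from left to right. Le, Pardoux and Wakolbinger \cite{LPW} extended the picture to \eqref{Z} by letting each individual suffer only from the competitors on its left. Their exploration path obeys
\begin{equation}\label{H}
H_s=\frac2\sigma B_s+\frac12L_s(0)+\frac{2\theta}{\sigma^2}s-\gamma\int_0^sL_r(H_r)\,dr,\qquad s\ge0.
\end{equation}
Here $H$ is a nonnegative continuous semimartingale, $L_s(t)$ is its semimartingale local time at level $t$ and time $s$ (right continuous in $t$), and $B$ is a standard Brownian motion in the same filtration. Put
\begin{equation}\label{S}
S_x:=\inf\{s>0:(\sigma^2/4)L_s(0)>x\}.
\end{equation}
The purpose of this note is a new proof of the following result, which is Theorem 1 of \cite{LPW}.

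\begin{theorem}\label{main}
Let $H$ be any solution of \eqref{H} and let $x>0$. Then $S_x<\infty$ a.s., and the process $\{(\sigma^2/4)L_{S_x}(t),\ t\ge0\}$ is a weak solution of \eqref{Z}.
\end{theorem}

Weak existence and uniqueness for \eqref{H} are shown in \cite[Proposition 1.1]{LPW}. We work directly with the given solution, and use neither this nor any other result of \cite{LPW}.

Tanaka's formula, which we apply in Section \ref{sec:tanaka}, shows that the local time profile satisfies \eqref{Z} with the noise term replaced by $\sigma\int_0^{S_x}\one_{\{H_s\le t\}}dB_s$. Two difficulties remain: this term is not visibly a martingale in $t$, and $S_x$ might be infinite. We get around both by using only the martingales $\int_0^sf(H_r)\,dB_r$, which run in exploration time. For $f$ we take the reversed path of an independent logistic diffusion with immigration, introduced in Section \ref{sec:dual}. The It\^o correction coming from its noise cancels the competition term. In Section \ref{sec:proof} this gives two inequalities between Laplace functionals. One of them forces $S_x<\infty$, and then the two together identify the law of the profile. The Appendix states the textbook facts that we use.

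Let us compare this with earlier work. The proof in \cite{LPW} passes to the limit in a particle system, jointly with its local times and Girsanov densities. The simplest previous proof known to us is that of Pardoux and Wakolbinger \cite{PW}, which follows Norris, Rogers and Williams \cite{NRW}; the computation in Section \ref{sec:tanaka} is taken from there. To deal with the first difficulty, they build the excursion filtration from a family of time changes and apply It\^o's representation theorem. For the second, they construct by Girsanov's theorem a path which is also reflected at a level $K$, bound its inverse local time by comparison, and finally remove the barrier. All these steps are replaced here by Proposition \ref{duality}. On the other hand, \cite{PW} also treats all $x$ jointly, and more general interactions and branching mechanisms are studied in \cite{BP,BFF,LiPW}. We do not consider these extensions.

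Two further ingredients are borrowed. Computing Laplace functionals of Brownian local times from a martingale and a deterministic Riccati (or Sturm--Liouville) equation is a classical route to the Ray--Knight theorems; see \cite{McG}, \cite[Section 3]{DY} and \cite[Chapter XI]{RY}. Our random version of that equation comes from the self-duality of logistic branching, see Horridge and Tribe \cite{HT} and Hutzenthaler and Wakolbinger \cite[Theorem 3]{HW}. What we add is the observation that this duality can be established for a process which is not known to be Markov, or even a semimartingale.

\section{Tanaka's formula for the exploration path}\label{sec:tanaka}
We abbreviate $b(z):=\theta z-\gamma z^2$ and $\Lambda_s(t):=(\sigma^2/4)L_s(t)$. Since $\langle H\rangle_s=4s/\sigma^2$, the function $\Lambda_s$ is the density of the time spent by $H$ up to $s$. In particular $H$ spends zero time at each level. Away from $0$ the finite variation part of $H$ is absolutely continuous, so Proposition \ref{loc}(3) shows that, a.s.\ for all $s$, the function $\Lambda_s$ is continuous on $[0,\infty)$.

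\begin{lemma}\label{tanaka}
For each $t\ge0$, a.s.\ for all $s\ge0$,
\begin{equation}\label{eq:tanaka}
\sigma\int_0^s\one_{\{H_r\le t\}}\,dB_r
=\Lambda_s(t)-\Lambda_s(0)-\int_0^tb(\Lambda_s(v))\,dv+\frac{\sigma^2}2(H_s\wedge t).
\end{equation}
\end{lemma}
\begin{proof}
Tanaka's formula reads $H_s\wedge t=\int_0^s\one_{\{H_r\le t\}}dH_r-\frac12L_s(t)$. Multiply by $\sigma^2/2$ and insert \eqref{H}. As $L(0)$ grows only when $H=0$, we get
\[
\frac{\sigma^2}2(H_s\wedge t)=\sigma\int_0^s\one_{\{H_r\le t\}}\,dB_r+\Lambda_s(0)
+\int_0^s\one_{\{H_r\le t\}}\big(\theta-2\gamma\Lambda_r(H_r)\big)dr-\Lambda_s(t).
\]
By the occupation times formula, Proposition \ref{loc}(2), the $dr$-integral equals
\[
\int_0^tdv\int_0^s\big(\theta-2\gamma\Lambda_r(v)\big)\,d_r\Lambda_r(v)=\int_0^tb(\Lambda_s(v))\,dv.\qedhere
\]
\end{proof}

\section{A dual logistic diffusion}\label{sec:dual}
Given $T>0$ and a continuous function $\varphi:[0,T]\to\R_+$, let $Y$ be a nonnegative weak solution of
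\begin{equation}\label{Y}
dY_u=\Big(\varphi(T-u)+\theta Y_u-\frac{\sigma^2}2Y_u^2\Big)du+\sqrt{2\gamma Y_u}\,d\beta_u,\qquad Y_0=0,\quad 0\le u\le T,
\end{equation}
where $\beta$ is a standard Brownian motion. Compared with \eqref{Z}, the constants $\gamma$ and $\sigma^2/2$ have changed places. Both equations have the form
\begin{equation}\label{X}
X_t=X_0+\int_0^t\big(\psi(u)+\theta X_u-cX_u^2\big)du+M_t,\qquad M_t=\int_0^t\sqrt{aX_u}\,d\beta_u,
\end{equation}
with constants $a,c>0$, $X_0\ge0$ and a bounded continuous $\psi\ge0$. The standard argument for the existence of a nonnegative weak solution is recalled in Section \ref{sec:exist}. Uniqueness will not be needed.

\begin{lemma}\label{expmom}
In \eqref{X} we have $\E[e^{\lambda\langle M\rangle_T}]<\infty$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
Since $X_T\ge0$,
\[
M_T-\big(\tfrac12+\lambda\big)\langle M\rangle_T\ \ge\ -X_0+\int_0^T\Big(cX_u^2-\big(\theta+\tfrac a2+\lambda a\big)X_u-\psi(u)\Big)du.
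\]
Because $c>0$, the right side is at least some constant $-C$. Therefore
$\E[e^{\lambda\langle M\rangle_T}]\le e^C\,\E[e^{M_T-\langle M\rangle_T/2}]\le e^C$.
\end{proof}

We also need that the area under $Z$ is finite. This is known from \cite{AL}, and can be seen as follows.

\begin{lemma}\label{area}
Every solution of \eqref{Z} satisfies $\E\int_0^\infty Z_t\,dt<\infty$.
\end{lemma}
\begin{proof}
Define $g$ by $g(0)=0$ and $g'(z)=\int_0^\infty\exp\big((\theta-\gamma z)v-\sigma^2\gamma v^2/4\big)dv$. Then $\frac{\sigma^2}2g''(z)+(\theta-\gamma z)g'(z)$ is the integral of the $v$-derivative of the integrand, and so equals $-1$. By It\^o's formula $g(Z_t)+\int_0^tZ_u\,du$ is a nonnegative local martingale. Hence $\E\int_0^tZ_u\,du\le g(x)$ for all $t$.
\end{proof}

\section{Duality and proof of Theorem \ref{main}}\label{sec:proof}
The next proposition will be applied twice, once to a solution of \eqref{Z} and once to the local times of $H$.

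\begin{proposition}\label{duality}
Let $T$, $\varphi$ and $Y$ be as in \eqref{Y}. On some filtered probability space, let $h\ge0$ be a continuous adapted process, $N$ a continuous local martingale, and $\tau$ a bounded stopping time with $\E[e^{\lambda\langle N\rangle_\tau}]<\infty$ for all $\lambda>0$. Let $\zeta$ and $R$ be random continuous functions from $[0,T]$ to $\R_+$, not assumed to be adapted, with $R$ nondecreasing. Suppose that for each $t\in[0,T]$, a.s.,
\begin{align}
\int_0^\tau\one_{\{h_s\le t\}}\,dN_s&=\zeta_t-x-\int_0^tb(\zeta_v)\,dv+R_t,\label{hyp1}\\
\int_0^\tau\one_{\{h_s\le t\}}\,d\langle N\rangle_s&=\sigma^2\int_0^t\zeta_v\,dv.\label{hyp2}
\end{align}
Then
\begin{equation}\label{sandwich}
\E\Big[e^{-\int_0^T\varphi\zeta\,dt};\,R_T=0\Big]\ \le\ \E\big[e^{-xY_T}\big]\ \le\ \E\Big[e^{-\int_0^T\varphi\zeta\,dt}\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $(\Omega,\F,(\F_s),\P)$ be the given space and $(\Omega',\F',(\F'_u),\P')$ the space carrying $(Y,\beta)$. We work on their product, with the usual augmentations of the two filtrations
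\[
\G_s:=\F_s\otimes\F',\qquad \G'_u:=\F\otimes\F'_u.
\]
By independence, $N$ is a $(\G_s)$-local martingale and $M:=\int_0^\cdot\sqrt{2\gamma Y_u}\,d\beta_u$ is a $(\G'_u)$-local martingale, with unchanged brackets and stochastic integrals. The whole path $Y$ is $\G_0$-measurable, and the whole paths $\zeta$ and $R$ are $\G'_0$-measurable. We may therefore set
\[
f(t):=Y_{(T-t)^+},\qquad I:=\int_0^\tau f(h_s)\,dN_s,\qquad J:=\int_0^T\zeta_{T-u}\,dM_u,
\]
where $I$ is an It\^o integral for $(\G_s)$ and $J$ is an It\^o integral for $(\G'_u)$.

\step{1} By \eqref{hyp2}, and since $f=0$ on $[T,\infty)$, the bracket of the integral $I$ is $\sigma^2\int_0^Tf^2\zeta\,dt$. That of $J$ is $2\gamma\int_0^Tf\zeta^2dt$. Thus
\[
U:=\exp\Big(-I-\frac{\sigma^2}2\int_0^Tf^2\zeta\,dt\Big),\qquad
V:=\exp\Big(-J-\gamma\int_0^Tf\zeta^2\,dt\Big)
\]
are terminal values of exponential local martingales. We claim that
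\begin{equation}\label{meanone}
\E[U\mid\G_0]=1,\qquad \E[V\mid\G'_0]=1.
\end{equation}
Multiply the integrand of $I$ by the indicator of the event $\{\sup f\le k\}\in\G_0$. This leaves $U$ unchanged on that event, and bounds the bracket by $k^2\langle N\rangle_\tau$. Novikov's criterion gives the first equality on $\{\sup f\le k\}$, and $k$ is arbitrary. The second equality follows in the same way from Lemma \ref{expmom}, with the events $\{\sup\zeta\le k\}\in\G'_0$.

\step{2} Let $m_t$ denote the right side of \eqref{hyp1}. We show that
\begin{equation}\label{fubini}
I=\int_0^Tm_{T-u}\,dY_u.
\end{equation}
Put $u_j:=jT/n$ and $f_n:=\sum_{j=0}^{n-1}(Y_{u_{j+1}}-Y_{u_j})\one_{[0,T-u_j]}$. The sum telescopes and $Y_0=0$, so $0\le f_n\le\sup f$ and $f_n\to f$ uniformly. The increments of $Y$ being $\G_0$-measurable, \eqref{hyp1} gives
\[
\int_0^\tau f_n(h_s)\,dN_s=\sum_{j=0}^{n-1}m_{T-u_j}(Y_{u_{j+1}}-Y_{u_j}).
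\]
On the right is a Riemann sum for the continuous $(\G'_u)$-adapted integrand $u\mapsto m_{T-u}$. By Proposition \ref{int}, the two sides converge in probability to the two sides of \eqref{fubini}.

\step{3} We split $m=\zeta+A$, where $A_t=R_t-x-\int_0^tb(\zeta_v)dv$ is continuous and of finite variation. Equation \eqref{Y} and integration by parts give, respectively,
\begin{align*}
\int_0^T\zeta_{T-u}\,dY_u&=J+\int_0^T\Big(\varphi+\theta f-\frac{\sigma^2}2f^2\Big)\zeta\,dt,\\
\int_0^TA_{T-u}\,dY_u&=A_0Y_T+\int_0^Tf\,dA=\rho-xY_T-\int_0^T(\theta\zeta-\gamma\zeta^2)f\,dt,
\end{align*}
with $\rho:=R_0Y_T+\int_0^Tf\,dR$. By \eqref{fubini} the sum of these two lines is $I$. The terms containing $\theta$ cancel, and after exponentiating we are left with
\begin{equation}\label{key}
e^{-xY_T}\,U=e^{-\rho}\,e^{-\int_0^T\varphi\zeta\,dt}\,V.
\end{equation}
Since $f\ge0$ and $R$ is nonnegative and nondecreasing, $\one_{\{R_T=0\}}\le e^{-\rho}\le1$. Insert these bounds in \eqref{key} and take expectations, conditioning on $\G_0$ on the left and on $\G'_0$ on the right. In view of \eqref{meanone}, the result is \eqref{sandwich}.
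\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $S:=S_x$, and let $Z$ be a weak solution of \eqref{Z}.

\step{1} Fix $T$ and $\varphi$. By Lemma \ref{expmom}, Proposition \ref{duality} applies to $h_s=s$, $N=\sigma\int_0^\cdot\sqrt{Z}\,dW$, $\tau=T$, $\zeta=Z$ and $R=0$. It yields
\begin{equation}\label{laplaceZ}
\E\Big[e^{-\int_0^T\varphi Z\,dt}\Big]=\E\big[e^{-xY_T}\big].
\end{equation}
Next, for $n\ge1$, take
\[
h=H,\quad N=\sigma B,\quad\tau=S\wedge n,\quad\zeta=\Lambda_\tau,\quad R_t=x-\Lambda_\tau(0)+\frac{\sigma^2}2(H_\tau\wedge t).
\]
Here $\langle N\rangle_\tau\le\sigma^2n$, \eqref{hyp1} is Lemma \ref{tanaka}, and \eqref{hyp2} is the occupation times formula. The function $R$ is nondecreasing, and it is nonnegative because $\tau\le S$. If $S$ is finite, then $\Lambda_S(0)=x$, and $H_S=0$ because $S$ lies in the support of $d_s\Lambda_s(0)$. So $R_T=0$ on $\{S\le n\}$. Now \eqref{sandwich} and \eqref{laplaceZ} give
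\begin{equation}\label{final}
\E\Big[e^{-\int_0^T\varphi\Lambda_{S\wedge n}\,dt};\,S\le n\Big]\ \le\ \E\Big[e^{-\int_0^T\varphi Z\,dt}\Big]\ \le\ \E\Big[e^{-\int_0^T\varphi\Lambda_{S\wedge n}\,dt}\Big].
\end{equation}

\step{2} In the second inequality choose $\varphi\equiv\lambda>0$ and let $T\to\infty$. As $\int_0^\infty\Lambda_s(t)dt=s$, we obtain
\[
\E\Big[e^{-\lambda\int_0^\infty Z_t\,dt}\Big]\le\E\big[e^{-\lambda(S\wedge n)}\big].
\]
Let $n\to\infty$ and then $\lambda\downarrow0$. The right side tends to $\P(S<\infty)$, and the left side tends to $1$ by Lemma \ref{area}. Hence $S<\infty$ a.s.

\step{3} It follows that both outer terms of \eqref{final} have the same limit as $n\to\infty$, so that
\[
\E\Big[e^{-\int_0^T\varphi\Lambda_S\,dt}\Big]=\E\Big[e^{-\int_0^T\varphi Z\,dt}\Big]
\]
for all $T$ and all continuous $\varphi\ge0$. Take $\varphi=\sum_{i=1}^k\lambda_i\varphi_i$ with $\lambda_i\ge0$, and let $\varphi_i$ approach the Dirac mass at $t_i$. Since $\Lambda_S$ and $Z$ are continuous, their finite-dimensional distributions have the same Laplace transforms. Thus $\Lambda_S$ and $Z$ have the same law on $C([0,\infty))$.

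Finally, we exhibit the driving Brownian motion. By the equality of laws, $K_t:=\Lambda_S(t)-x-\int_0^tb(\Lambda_S(v))dv$ is a continuous local martingale in the natural filtration of $\Lambda_S$, with bracket $\sigma^2\int_0^t\Lambda_S(v)dv$. Adjoin an independent Brownian motion $W'$ and put
\[
\widetilde W_t:=\int_0^t\frac{\one_{\{\Lambda_S(v)>0\}}}{\sigma\sqrt{\Lambda_S(v)}}\,dK_v+\int_0^t\one_{\{\Lambda_S(v)=0\}}\,dW'_v.
\]
This is a Brownian motion by L\'evy's characterization, and $K_t=\sigma\int_0^t\sqrt{\Lambda_S(v)}\,d\widetilde W_v$. So $\Lambda_S=(\sigma^2/4)L_{S_x}$ solves \eqref{Z} with $\widetilde W$ in place of $W$.
\end{proof}

\begin{remark}
Since $S_x=\int_0^\infty\Lambda_{S_x}(t)\,dt$, Theorem \ref{main} and Lemma \ref{area} give $\E[S_x]<\infty$, as was also found in \cite{PW}. The sign of $\theta$ played no role in our proof. The quadratic form of the competition did: it is what makes $\gamma\int f\zeta^2dt$ one half of the bracket of $J$.
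\end{remark}

\section{Appendix}
\subsection{Local times}
The following facts are in \cite[Chapter VI]{RY}, items (1.2), (1.3), (1.6), (1.7) and (1.15). The time-dependent form of (2) follows from the usual one by a monotone class argument.

\begin{proposition}\label{loc}
Let $X$ be a continuous semimartingale with finite variation part $D$. Its local times have a version $L_s(t)$ which is continuous in $s$ and c\`adl\`ag in $t$, and the following hold.
\begin{enumerate}
\item[\rm(1)] For each $t$, a.s., the measure $d_sL_s(t)$ is carried by $\{s:X_s=t\}$, and for all $s$
\[
(X_s-t)^+=(X_0-t)^++\int_0^s\one_{\{X_r>t\}}\,dX_r+\tfrac12L_s(t).
\]
\item[\rm(2)] A.s., simultaneously for all $s$ and all Borel functions $g\ge0$,
\[
\int_0^sg(r,X_r)\,d\langle X\rangle_r=\int_\R dt\int_0^sg(r,t)\,d_rL_r(t).
\]
\item[\rm(3)] A.s., for all $s$ and $t$, $\ L_s(t)-L_s(t-)=2\int_0^s\one_{\{X_r=t\}}\,dD_r$.
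\end{enumerate}
\end{proposition}

\subsection{Stochastic integrals and exponentials}
For the next two statements see \cite{RY}, items IV.(2.12), IV.(2.13) and VIII.(1.15).

\begin{proposition}\label{int}
Let $X$ be a continuous semimartingale and $\tau$ a bounded stopping time.
\begin{enumerate}
\item[\rm(1)] If predictable processes $K^n$ converge pointwise to $K$, and all $|K^n|$ are bounded by one finite random variable which is measurable at time $0$, then $\int_0^\tau K^n\,dX\to\int_0^\tau K\,dX$ in probability.
\item[\rm(2)] If $K$ is continuous and adapted, its left-endpoint Riemann sums along partitions of $[0,T]$ with mesh tending to $0$ converge in probability to $\int_0^TK\,dX$.
\end{enumerate}
\end{proposition}

\begin{proposition}
If $M$ is a continuous local martingale with $M_0=0$, then $e^{M-\langle M\rangle/2}$ is a supermartingale. Stopped at a bounded stopping time $\tau$, it is a martingale provided that $\E[e^{\langle M\rangle_\tau/2}]<\infty$ {\rm(Novikov's criterion)}.
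\end{proposition}

\subsection{Existence of logistic diffusions}\label{sec:exist}
An SDE with continuous coefficients has a weak solution up to its explosion time \cite[Theorem IV.2.3]{IW}. Apply this to \eqref{X}, with time as an extra coordinate and with $X^+$ in place of $X$ in the coefficients. The solution is nondecreasing on any interval on which it is negative, so it never becomes negative. Its drift is bounded above by a constant $C$. By optional stopping, it reaches a level $k>X_0$ before time $t$ with probability at most $(X_0+Ct)/k$. Hence it does not explode.

\end{document}
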